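# Anomalous time scales in single-file systems with multiple exits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each exit of a stationary transport process has two time scales, the mean exit time $T_i$ and the inverse exit flux $1/J_i$. If particles pass through one at a time, the ratios $R_i=J_iT_i$ add up to one, so that $T_i<1/J_i$. In long crowded channels the individual exit times have been estimated by mean-field theory. Here we find their exact asymptotics for a symmetric exclusion process in which an entrance region with any number of exits feeds a single-file channel of length $N$. The inequality is reversed at every exit. Particles that leave near the entrance have a mean exit time of order $N^{1/3}$, whereas mean-field theory predicts order $N$. The amplitude is explicit up to one universal constant, the mean maximum of a fractional Brownian motion with drift. Their exit-time distribution has a $t^{-3/4}$ tail, which ends at a third time scale of order $N^{4/3}$. The same scale gives the first correction to the translocation time. All results are proved from the microscopic dynamics.

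## I. INTRODUCTION

A molecule that enters a membrane pore, a zeolite channel or a microfluidic junction can usually leave in more than one way. It may translocate, return to the side from which it came, or escape through a side opening. Bulk experiments record the flux $J_i$ through each exit, and tracking experiments record the mean time $T_i$ spent inside by the molecules that use it. To compare the two kinds of data, one needs the ratio $R_i=J_iT_i$.

Bel, Zilman and Kolomeisky [1] showed that a system with $M\ge2$ exits obeys $\sum_iR_i=1$, and hence $T_i<1/J_i$. Their derivation treats successive passages as consecutive cycles, as for a single enzyme. For a long channel holding many particles, they used the mean-field theory of Refs. [2,3], in which a tagged particle moves through the average density profile. That theory predicts a backward exit time proportional to the channel length. Simulations showed that, in single file, it overestimates the backward time and underestimates the forward time [2]. Other studies of open single files treat tracer exchange at equilibrium [4], two-species hydrodynamics [5], and escape without input [6]. To our knowledge, the directional exit times of a long driven single file have not been obtained beyond mean field.

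In this paper we obtain them, for any number of exits near the entrance and one exit at the far end. We first reduce the exit time of a tagged particle to the running maximum of a flux of unlabeled particles. We then prove a limit theorem for this maximum. The ratios $R_i$ all diverge with the channel length, and the mean-field exponent of the backward time turns out to be incorrect.

## II. THEORETICAL METHODS

Consider any stationary system with $M$ exits. Let $\tau$ be the time between the entry of a particle and its exit, and let $\langle\cdot\rangle_i$ denote the average over particles that use exit $i$, so that $T_i=\langle\tau\rangle_i$. We call the particles present at time zero *original*. Let $K_i(t)$ be the number of original particles that have left through exit $i$ by time $t$.

A particle that enters at time $a$ contributes to $K_i(t)$ if it uses exit $i$ and $a\le0<a+\tau\le t$. These values of $a$ fill an interval of length $\min(\tau,t)$, and such particles enter at the rate $J_i$. Therefore

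$$J_i\,\langle\min(\tau,t)\rangle_i=\langle K_i(t)\rangle. \tag{1}$$

If $n$ is the number of particles in the system, the limit $t\to\infty$ gives

$$R_i=\langle K_i(\infty)\rangle,\qquad \sum_{i=1}^MR_i=\langle n\rangle. \tag{2}$$

Equations (1) and (2) are forms of Little's law [7,8]. The sum rule of Ref. [1] is the case $n\equiv1$. The difficulty for $n>1$ lies in the individual $R_i$, because they depend on the future fate of interacting particles.

We study the following class of systems.

- The entrance region $E$ is a finite connected graph of $s$ sites, with symmetric hopping rates $c_{xy}=c_{yx}$.
- One site of $E$, labeled $0$, is joined to a channel with sites $1,\dots,N$. The hopping rate across each bond $(x,x+1)$, $0\le x<N$, is one in both directions.
- Each site holds at most one particle, and jumps onto occupied sites are suppressed.
- Particles enter a site $x_{\rm in}\in E$ at rate $f>0$ when it is empty.
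- There are $M-1\ge1$ *near* exits, with rates $r_i>0$, at sites $x_i\in E$. The *far* exit, with rate $r_R>0$, is at site $N$.

The index $R$ refers to the far exit. The index $L$ refers to all near exits together, so that $R_L=J_LT_L=\sum_{i<M}R_i$.

Let $Y(t)$ be the number of near exits minus the number of entries during $[0,t]$. Particles in the channel keep their order, so original particles come back out of it only when the net outflow sets a new record. Appendix A shows that, on every trajectory,

$$\Big|K_L(t)-\max_{0\le u\le t}Y(u)\Big|\le s, \tag{3}$$

and that the left side is zero if $s=1$. Related counting arguments have been used for grains buried in ricepiles [9].

To state the main result, let $\rho\in(0,1)$ be the stationary density at site $0$ when the channel is removed. Let $j>0$ be the total exit flux of that finite system. Define

$$N_*=N+\frac1{r_R},\qquad \sigma^2=\frac{4\rho(1-\rho)}{\sqrt\pi},\qquad \ell=\left[\frac{16\rho(1-\rho)^2N_*}{\pi}\right]^{1/3},\qquad t_*=\frac{N_*\ell}{\rho}. \tag{4}$$

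Let $B(t)$ be fractional Brownian motion with Hurst index $1/4$. This is the centered Gaussian process with $B(0)=0$ and $\langle[B(t)-B(t')]^2\rangle=|t-t'|^{1/2}$. Set

$$\Phi(u)=\Big\langle\max_{0\le t\le u}[B(t)-t]\Big\rangle,\qquad \mu=\Phi(\infty),\qquad \mu_1=\Big\langle\max_{0\le t\le1}B(t)\Big\rangle. \tag{5}$$

The constants $\mu$ and $\mu_1$ are finite, positive and independent of the model. Bounds on them are given in Ref. [10]. We write $a\simeq b$ when $a/b\to1$.

**Main result.** *Keep the entrance region fixed and let $N\to\infty$. The rate $r_R$ may be fixed or may depend on $N$, provided that $N_*=o(N^{3/2})$.*

*(a) The near exits satisfy*

$$R_L\simeq\mu\,\ell,\qquad T_L\simeq\frac{\mu\,\ell}{j}. \tag{6}$$

*For each individual near exit, $R_i$ and $T_i$ lie between two positive multiples of $N_*^{1/3}$.*

*(b) At the far exit, $R_R$ is of order $N$, and*

$$T_R=\frac{N^2}{2}+\frac N{r_R}-\mu\,t_*+o(t_*),\qquad \langle|\tau-T_R|\rangle_R=O\big(T_R/\sqrt N\big). \tag{7}$$

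*(c) Let $S(t)$ be the probability that $\tau>t$ for a particle that uses a near exit. The function $\Phi$ is differentiable on $(0,\infty)$, and for every $u>0$,*

$$N_*\,S(ut_*)\to\frac\rho j\,\Phi'(u). \tag{8}$$

*If $t\to\infty$ with $t/t_*\to0$, then*

$$S(t)\simeq\frac{\sigma\mu_1}{4j}\,t^{-3/4}. \tag{9}$$

The proof is given in Appendices A–D. Its physical content is as follows. The outflow $Y(t)$ has mean $-J_Rt\simeq-\rho t/N_*$ and fluctuations of size $\sigma t^{1/4}$. These two quantities are comparable at the time $t_*$, when both equal $\ell$. Thus only about $\ell$ particles near the entrance can still return, and the flux carries all the others to the far exit.

Maxima of this kind also appear in fractional Brownian storage models [11]. Fractional Brownian limits of currents are known for equilibrium exclusion on the infinite line [12] and for a zero-range process with a source [13]. The variance $\sigma^2\sqrt t$ agrees with the known result for the half-line [14]. Here the limit is needed in the driven steady state of a finite system, together with bounds valid at all times. Both are derived in Appendix C.

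## III. ILLUSTRATIVE EXAMPLES

### A. Channel fed at its end site

Let $E$ be a single site, with input rate $f$ and exit rate $r_L$. This is the single-file channel of Ref. [2]. In this case Eqs. (1) and (3) give, for every $N$,

$$J_L\int_0^tS(u)\,du=\Big\langle\max_{0\le u\le t}Y(u)\Big\rangle. \tag{10}$$

The derivation of Eq. (10) uses only stationarity and the preservation of order, so it holds for arbitrary interactions. The whole distribution of backward exit times can therefore be found by counting unlabeled particles at the entrance.

For the exclusion process, $\rho=f/(f+r_L)$ and $j=r_L\rho$. At fixed $r_R$, the leading behavior is compared below with earlier results. The first two rows are the large-$N$ limits of Eqs. (6) and (10) of Ref. [2], combined with Eq. (2) above. We use the abbreviation $q=(1-\rho)\rho^{-3}[-\ln(1-\rho)-\rho-\rho^2/2]$, which is positive.

| | $T_L$ | $T_R$ |
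|---|---|---|
| Isolated particle | $N/(3r_L)$ | $N^2/6$ |
| Mean field | $qN/r_L$ | $(\tfrac12-q)N^2$ |
| Exact | $\mu\,[16N/(\pi r_Lf^2)]^{1/3}$ | $N^2/2$ |

Mean-field theory has the wrong exponent for $T_L$ and the wrong amplitude for $T_R$. Both errors have the signs seen in the simulations of Ref. [2]. The exact translocation time is asymptotically three times that of an isolated particle, for any fixed $f>0$.

### B. General multi-site channel

In the multi-site channel of Ref. [1], particles enter at the second site. We take unit hopping rates and single occupancy of every site, including the two end sites. The region $E$ then consists of the first two sites. With $\gamma=r_L/(1+r_L)$, the flux balance $f(1-\rho)=\gamma\rho$ gives $\rho=f/(f+\gamma)$ and $j=\gamma\rho$. Equation (6) becomes

$$T_L\simeq\mu\left[\frac{16\,(N+1/r_R)}{\pi\gamma f^2}\right]^{1/3},\qquad \frac1{J_L}\to\frac1f+\frac1\gamma. \tag{11}$$

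The two time scales of the left exit thus separate without bound. The inverse flux forgets the far exit, whereas the mean exit time depends on both its distance and its rate. The amplitude of $R_L$ is largest at $\rho=1/3$, that is, at $f=\gamma/2$.

### C. Junction with many exits

Let the input site $0$ be joined with unit rates to $M-1$ side sites, each with exit rate $r_L$. By symmetry, all near exits have the same mean exit time. It is given by Eq. (11) with $\gamma=(M-1)r_L/(1+r_L)$, and

$$R_i\simeq\frac{\mu\,\ell}{M-1}\quad(i<M). \tag{12}$$

For a long channel, $T_i\gg1/J_i$ at all $M$ exits simultaneously.

## IV. SUMMARY AND CONCLUSIONS

We have determined how mean exit times and exit fluxes are related in a long driven single file with multiple exits. At fixed rates, the bound $R_i<1$ for one-particle processes is replaced by $R_i\sim N^{1/3}$ at the near exits and $R_R\sim N$ at the far exit. A third time scale, $t_*\sim N^{4/3}$, governs both the tail of the backward exit times and the correction to the translocation time. The details of the entrance region enter Eqs. (6)–(9) only through $\rho$ and $j$.

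Equations (6)–(9) are limit statements for symmetric hopping with strict exclusion, and we have not bounded their finite-size corrections. They do not cover channels in which particles can overtake. No closed form for $\mu$ is known to us. Equation (10) is exact at any length and could be tested directly in colloidal microchannels.

## APPENDIX A: COUNTING THE PARTICLES THAT RETURN

Let $X(t)$ be the net number of jumps from site $1$ to site $0$, and let $X^*(t)=\max_{0\le u\le t}X(u)$. Let $Z(t)$ be the number of far exits, and let $n'$ be the initial number of particles in the channel.

Give each particle in the channel the index $X(t)+k$, where $k$ is its rank counted from the entrance. The index does not change while the particle stays in the channel. A particle with index $k$ moves to $E$ exactly when $X$ steps from $k-1$ to $k$. The channel holds $n'-Z-X\ge0$ particles, so $X\le n'$. If the particle with index $k$ takes the far exit, then $X\le n'-Z\le k-1$ at all later times. It follows that the original particle with index $k$ has reached $E$ by time $t$ if and only if $X^*(t)\ge k$.

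Let $n_E$ be the number of particles in $E$. Exactly $n_E(0)+X^*(t)$ original particles have visited $E$ by time $t$, and this number bounds $K_L(t)$ from above.

For a lower bound, suppose that $X^*(t)\ge1$ and consider the first time at which $X$ reaches this value. At that time the original particle with index $X^*(t)$ leaves site $1$. Until then it has blocked the far exit for all particles that have visited $E$, and none of them is now in the channel. At most $s$ of them are in $E$, and the rest have used near exits. Hence

$$n_E(0)+X^*(t)-s\le K_L(t)\le n_E(0)+X^*(t). \tag{A1}$$

The lower bound is trivial if $X^*(t)=0$. Conservation of particles gives $n_E(0)+X(u)=Y(u)+n_E(u)$. So $n_E(0)+X^*(t)$ lies between $\max_{u\le t}Y(u)$ and $\max_{u\le t}Y(u)+s$, which proves Eq. (3).

If $s=1$, we regard site $0$ as part of the channel and apply the index argument to $Y$ in place of $X$. This gives $K_L(t)=\max_{u\le t}Y(u)$.

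Finally, fix a near exit $i$ and a particle in $E$. Choose a self-avoiding path in $E$ from this particle to $x_i$. The particles on the path can be removed through exit $i$, one after another, in at most $s^2$ moves. The total rate of all events involving $E$ is bounded independently of $N$. The next events involving $E$ are therefore exactly these moves with probability at least some $p>0$, independent of $N$ and of the configuration. Applying the strong Markov property at the first visit of each original particle to $E$, we obtain from Eq. (2)

$$pR_L\le R_i\le R_L. \tag{A2}$$

## APPENDIX B: STEADY STATE

### 1. Densities and fluxes

Let $\eta_x\in\{0,1\}$ be the occupation of site $x$, and let $\rho_x=\langle\eta_x\rangle$. Let $V(x)$ be the sum of the input and exit rates at $x$. Define the symmetric positive definite matrix $A$ by

$$(Av)(x)=\sum_yc_{xy}[v(x)-v(y)]+V(x)v(x).$$

The densities obey the closed equation $\sum_yA_{xy}\rho_y=f\delta_{x,x_{\rm in}}$. Along the channel this gives

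$$\rho_x=J_R(N_*-x),\qquad0\le x\le N. \tag{B1}$$

In particular, $J_R\le1/N_*$. On $E$, the equations differ from those of the system without a channel only by a sink of strength $J_R$ at site $0$. The densities on $E$ therefore converge to those of that system, which lie strictly between zero and one. Thus every near flux $J_i$ has a positive limit, and

$$J_L\to j,\qquad J_R\simeq\frac\rho{N_*},\qquad\frac{\langle n\rangle}{J_R}=\frac{N^2}2+\frac N{r_R}+O(N_*). \tag{B2}$$

### 2. Correlations

For $x\ne y$, let $C(x,y)=\langle\eta_x\eta_y\rangle-\rho_x\rho_y$. As in Ref. [15], subtracting the equation for $\rho_x\rho_y$ from that for $\langle\eta_x\eta_y\rangle$ gives

$$\mathcal L_2C(x,y)=c_{xy}(\rho_x-\rho_y)^2.$$

Here $\mathcal L_2$ generates two walkers with exclusion, killed at rate $V(x)+V(y)$. The Green function $-\mathcal L_2^{-1}$ has nonnegative entries, so

$$C(x,y)\le0,\qquad\operatorname{Var}n\le(N+s)/4. \tag{B3}$$

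We also need local equilibrium. Let $x_N\to\infty$ with $x_N/N\to0$, and view the steady state from site $x_N$. Any weak limit point is invariant for symmetric exclusion on $\mathbb Z$, because the two generators agree on any local function for large $N$. Every invariant measure of that process is a mixture of homogeneous Bernoulli product measures [16].

By Eq. (B1), the mean density of the mixture is $\rho$. The variance of its random density equals the covariance of two distinct sites, which is nonpositive by Eq. (B3). This variance is therefore zero. Hence the steady state seen from $x_N$ converges to the Bernoulli measure with density $\rho$.

## APPENDIX C: FLUCTUATIONS OF THE OUTFLOW

We write $\bar Y(t)=Y(t)+J_Rt$, which has mean zero and stationary increments. The letter $C$ now denotes constants that depend only on the entrance region. We use $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of functions on the sites, and $\|\xi\|_8=\langle\xi^8\rangle^{1/8}$ for a random variable $\xi$.

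### 1. Martingale representation

Represent the input and each exit by an edge to its own auxiliary site. Set $\eta=1$ at the auxiliary site of the input and $\eta=0$ at the others. Orient each edge $e=(x,y)$, with the channel bonds pointing toward the entrance, and call its rate $c_e$.

The net number of crossings of $e$ has drift $c_e(\eta_x-\eta_y)$. Subtracting the drift leaves a martingale $w_e$, with predictable quadratic variation $c_e(\eta_x-\eta_y)^2dt$. Different $w_e$ have no common jumps. By stationarity, we may take all processes to be defined for negative times as well.

Consider one random walker with rates $c_e$, absorbed at all auxiliary sites. For $t\ge0$, let $g_t(x)$ be the probability that, starting from $x$, it has been absorbed through the input edge or a near exit by time $t$. We set $g_t=1$ at those auxiliary sites and $g_t=0$ at the far one. On the ordinary sites, $g_0=0$ and

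$$\dot g_t(x)=\sum_yc_{xy}[g_t(y)-g_t(x)], \tag{C1}$$

where the sum includes auxiliary neighbors. Put $h_t(e)=g_t(y)-g_t(x)$ for $t\ge0$, and $h_t=0$ for $t<0$.

Fix $t\ge0$ and let $U(u)=Y(u)+(g_{t-u},\eta(u))$ for $u\le t$. A crossing of $e$ in the positive direction changes $U$ by $h_{t-u}(e)$. The drift of $U$ is therefore

$$-(\dot g_{t-u},\eta)+\sum_ec_e(\eta_x-\eta_y)h_{t-u}(e).$$

By Eq. (C1), the coefficient of every random occupation $\eta_x$ vanishes, so this drift is deterministic. Since $U(t)=Y(t)$, for any $T>0$,

$$Y(t)-Y(-T)=(g_{t+T},\eta(-T))+\sum_e\int_{-T}^th_{t-u}(e)\,dw_e(u)+\text{const}.$$

We subtract the same identity at $t=0$, remove the mean, and let $T\to\infty$. Because $g_{t+T}-g_T\to0$, this gives

$$\bar Y(t)=\sum_e\int_{-\infty}^t\big[h_{t-u}(e)-h_{-u}(e)\big]\,dw_e(u). \tag{C2}$$

This is a lattice analogue of the Mandelbrot–Van Ness representation [17].

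### 2. Bounds valid at all times

As a function of its upper limit, the integral in Eq. (C2) is a martingale with jumps of size at most one. Its predictable quadratic variation is at most

$$W(t)=\sum_ec_e\int_{-\infty}^t\big[h_{t-u}(e)-h_{-u}(e)\big]^2du.$$

To evaluate $W$, let $\kappa=\sum_ec_eh_\infty(e)^2$ and $k_v=g_\infty-g_v=e^{-vA}g_\infty$. Since $g_\infty$ is harmonic, $\sum_ec_eh_v(e)^2=\kappa+(k_v,Ak_v)$. The range $0<u<t$ therefore contributes $\kappa t+\frac12(|g_\infty|^2-|k_t|^2)$.

For $u=-v<0$, the integrand is the gradient of $g_{t+v}-g_v=e^{-vA}g_t$, which vanishes at the auxiliary sites. This range contributes $\frac12|g_t|^2$. Adding the two parts gives

$$W(t)=\kappa t+(g_\infty,g_t). \tag{C3}$$

The Dirichlet principle, with trial function $1$ on $E$ and $1-x/N_*$ in the channel, gives $\kappa\le1/N_*$.

To bound $g_t$ in the channel, we close the far exit and unfold the walk about $N+\frac12$. Then $g_t(x)$ is at most the probability that a free walk on $\mathbb Z$, started at $x$, hits $0$ or $2N+1$ by time $t$. Summing over $x$ gives $\sum_{x=1}^Ng_t(x)\le D(t)$. Here $D(t)$ is the mean maximum up to time $t$ of a free walk started at the origin. This walk has variance $2t$, so the reflection principle gives $D(t)\le C\sqrt t$ and $D(t)\simeq2\sqrt{t/\pi}$ as $t\to\infty$. Hence

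$$W(t)\le\frac t{N_*}+s+\min\{D(t),N\}. \tag{C4}$$

Bernstein's inequality for martingales with jumps of size at most one [18] gives

$$\Pr(|\bar Y(t)|\ge z)\le2\exp\left[-\frac{z^2}{2W(t)+2z}\right].$$

Thus $\|\bar Y(t)\|_8\le Cb(t)$ for $t\ge1$, where $b(t)=t^{1/4}+(t/N_*)^{1/2}$.

Next we bound the maximum. At an integer time not exceeding $2^m$, $\bar Y$ is a sum of at most one dyadic increment of each length $2^k$. There are $2^{m-k}$ such increments of that length. So the maximum of $|\bar Y|$ over these times has eighth norm at most

$$C\sum_{k=0}^m2^{(m-k)/8}\,b(2^k)\le Cb(2^m).$$

Within a unit time interval, the oscillation of $\bar Y$ is at most one plus a Poisson variable of bounded mean. The largest of these $2^m$ oscillations has eighth norm at most $C2^{m/8}$. Consequently,

$$\Big\|\sup_{0\le u\le t}|\bar Y(u)|\Big\|_8\le C\Big[t^{1/4}+(t/N_*)^{1/2}\Big],\qquad t\ge1. \tag{C5}$$

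### 3. Fractional Brownian limit

Let $\lambda\to\infty$ with $\lambda/N^2\to0$. We show that

$$\lambda^{-1/4}\,\bar Y(\lambda t)\Rightarrow\sigma B(t) \tag{C6}$$

as processes, in the uniform topology on bounded time intervals.

*Convergence of the kernel.* For $v,y>0$, Donsker's theorem gives

$$g_{\lambda v}(\lfloor y\sqrt\lambda\rfloor)\to\operatorname{erfc}\big(y/2\sqrt v\big).$$

Indeed, the right side is the limiting probability of reaching site $0$ by time $\lambda v$, and the far end is too distant to matter. Once at $0$, the walker is absorbed in the entrance region after a time that stays bounded in probability, since the walk on the half-line is recurrent.

By Eq. (C1) and $\dot g\ge0$, the function $g_t$ is convex along the channel. When convex functions converge pointwise to a differentiable function, their slopes converge too. Writing $e_y$ for the bond $(x+1,x)$ with $x=\lfloor y\sqrt\lambda\rfloor$, we obtain

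$$\sqrt\lambda\,h_{\lambda v}(e_y)\to H_v(y)=\frac{e^{-y^2/4v}}{\sqrt{\pi v}}.$$

Set $H_v=0$ for $v\le0$. For $u\in\mathbb R$ and $y>0$, define

$$\phi_t^N(u,y)=\sqrt\lambda\,\big[h_{\lambda(t-u)}-h_{-\lambda u}\big](e_y),\qquad\phi_t(u,y)=H_{t-u}(y)-H_{-u}(y),$$

with $\phi_t^N=0$ for $y\sqrt\lambda\ge N$. Then $\phi_t^N\to\phi_t$ almost everywhere. From $\int_0^\infty H_vH_{v'}\,dy=[\pi(v+v')]^{-1/2}$ we find

$$\iint\phi_t^2=\sqrt{\frac{2t}\pi}+\int_0^\infty\left[\frac1{\sqrt{2\pi(v+t)}}+\frac1{\sqrt{2\pi v}}-\frac2{\sqrt{\pi(2v+t)}}\right]dv=2\sqrt{\frac t\pi}. \tag{C7}$$

On the other hand, $\iint(\phi_t^N)^2$ is the contribution of the channel bonds to $\lambda^{-1/2}W(\lambda t)$. By Eq. (C4), $\lambda^{-1/2}W(\lambda t)\le2\sqrt{t/\pi}+o(1)$. Fatou's lemma then forces $\iint(\phi_t^N)^2\to\iint\phi_t^2$. It follows that $\phi_t^N\to\phi_t$ in $L^2$, and that all other edges contribute $o(1)$ to $\lambda^{-1/2}W(\lambda t)$.

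*Finite-dimensional distributions.* Fix times $t_k$ and coefficients $\theta_k$. Put $\phi^N=\sum_k\theta_k\phi_{t_k}^N$ and $\phi=\sum_k\theta_k\phi_{t_k}$. By Eq. (C2), $\lambda^{-1/4}\sum_k\theta_k\bar Y(\lambda t_k)$ is the terminal value of a martingale with jumps $O(\lambda^{-1/4})$. Its predictable quadratic variation is

$$\iint(\phi^N)^2\,a^N\,du\,dy+o(1),\qquad a^N(u,y)=[\eta_{x+1}(\lambda u)-\eta_x(\lambda u)]^2,\quad x=\lfloor y\sqrt\lambda\rfloor.$$

Fix $0<y_1<y_2$, and divide the sites between $y_1\sqrt\lambda$ and $y_2\sqrt\lambda$ into blocks of fixed length. Local equilibrium (Appendix B) holds uniformly over these blocks, since it holds along every sequence of them. Letting first $N$ and then the block length tend to infinity, we see that the spatial average of $a^N$ tends to $2\rho(1-\rho)$ in mean. By stationarity, the same is true of its average over any bounded rectangle in the $(u,y)$ half-plane.

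Now $0\le a^N\le1$ and $(\phi^N)^2\to\phi^2$ in $L^1$. Approximating $\phi^2$ by step functions, we find that the quadratic variation converges in mean to $2\rho(1-\rho)\iint\phi^2$. A martingale with uniformly vanishing jumps, whose predictable quadratic variation converges in probability to a constant, is asymptotically normal with that variance [19]. The limit process is thus centered and Gaussian. By Eq. (C7) and translation in $u$, its increments have variance

$$2\rho(1-\rho)\cdot2\sqrt{|t-t'|/\pi}=\sigma^2|t-t'|^{1/2}.$$

*Tightness.* Fix $\delta,\epsilon>0$. For large $N$, Eq. (C5) shows that the rescaled process oscillates by more than $\epsilon$ on a given interval of length $\delta$ with probability at most $C\delta^2/\epsilon^8$. A bounded time interval is covered by $O(1/\delta)$ such intervals, so the total probability vanishes as $\delta\to0$. This is the standard modulus-of-continuity criterion for tightness [20], and Eq. (C6) follows.

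## APPENDIX D: EXIT TIMES

### 1. Near exits

The assumption $N_*=o(N^{3/2})$ means that $t_*=o(N^2)$, so Eq. (C6) applies with $\lambda=t_*$. Equations (4) and (B2) give $\sigma t_*^{1/4}=\ell$ and $J_Rt_*\simeq\ell$. Hence $Y(t_*t)/\ell\Rightarrow B(t)-t$. Equation (C5) supplies uniform integrability, and Eq. (3) then gives, for every finite $u$,

$$\langle K_L(ut_*)\rangle/\ell\to\Phi(u). \tag{D1}$$

To extend this to $u=\infty$, let $\xi=\sup_{v\le2t}|\bar Y(v)|$. On the interval $[t,2t]$,

$$Y^+\le(\xi-J_Rt)^+\le\frac{\xi^8}{(J_Rt)^7}.$$

By Eq. (C5), the mean of the right side is at most $C(N_*^7t^{-5}+N_*^3t^{-3})$. We sum this bound over $t=2^kut_*$, $k\ge0$, with $u\ge1$. Since $t_*$ is proportional to $N_*^{4/3}$, we get

$$\Big\langle\sup_{t\ge ut_*}Y(t)^+\Big\rangle\le C\,\ell\,u^{-3}. \tag{D2}$$

The maximum of $Y$ over all times exceeds its maximum over $[0,ut_*]$ by at most $\sup_{t\ge ut_*}Y(t)^+$. Letting $N\to\infty$ and then $u\to\infty$ therefore gives $\langle K_L(\infty)\rangle/\ell\to\mu<\infty$. Together with Eqs. (2), (A2) and (B2), this proves part (a).

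### 2. Far exit

Let $t_0=\langle n\rangle/J_R$. By Eq. (2), $T_R=t_0-R_L/J_R$. Equations (6) and (B2) now give the expansion of $T_R$ in Eq. (7), and show that $R_R$ is of order $N$.

For the concentration bound, note that the original particles with index larger than $X^*(\infty)$ never reach $E$. They are the first to use the far exit, so

$$K_R(t_0)\ge\min\{Z(t_0),\;n(0)-s-X^*(\infty)\}.$$

We have $Z(t)=n(0)-n(t)-Y(t)$ and $\langle Z(t_0)\rangle=\langle n\rangle$. Since $t_0=O(NN_*)$, Eqs. (B3) and (C4) show that $Z(t_0)$ and $n(0)$ both have variance $O(N)$. By Eq. (A1) and part (a), $\langle X^*(\infty)\rangle=O(\ell)=o(\sqrt N)$. Thus $\langle K_R(t_0)\rangle\ge\langle n\rangle-O(\sqrt N)$.

Equation (1) then gives $\langle\min(\tau,t_0)\rangle_R\ge t_0[1-O(N^{-1/2})]$. As $T_R\le t_0$,

$$\langle|\tau-t_0|\rangle_R=T_R+t_0-2\langle\min(\tau,t_0)\rangle_R=O\big(t_0/\sqrt N\big).$$

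Replacing $t_0$ by $T_R$ on the left at most doubles it, and $T_R\simeq t_0$. This proves part (b).

### 3. Distribution of the near exit times

By Eq. (1), $\langle K_L(t)\rangle=J_L\int_0^tS(v)\,dv$ is concave in $t$. Its limit $\Phi$ in Eq. (D1) is therefore concave. Self-similarity of $B$ also gives

$$\Phi(u)=u^{1/4}\,\Psi(u^{3/4}),\qquad\Psi(z)=\Big\langle\max_{0\le t\le1}[B(t)-zt]\Big\rangle,$$

and $\Psi$ is convex. Concavity of $\Phi$ forbids an upward jump of its slope, while convexity of $\Psi$ forbids a downward jump. So $\Phi$ is differentiable.

The slopes of the concave functions in Eq. (D1) must then converge:

$$\frac{J_Lt_*}{\ell}\,S(ut_*)\to\Phi'(u).$$

This is Eq. (8).

Finally, let $\lambda\to\infty$ with $\lambda/t_*\to0$. Then $J_R\lambda^{3/4}\to0$, so the drift of $Y$ is negligible on this scale. Equations (3), (C5) and (C6) give

$$\lambda^{-1/4}\langle K_L(u\lambda)\rangle\to\sigma\mu_1u^{1/4}.$$

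Taking slopes at $u=1$ yields $J_L\lambda^{3/4}S(\lambda)\to\sigma\mu_1/4$. This is Eq. (9), and completes the proof.
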